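# A short proof of the ReProCS-cPCA recovery theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qiu and Vaswani gave a recovery guarantee for ReProCS-cPCA, an online algorithm that separates sparse vectors from large noise lying in a slowly changing subspace. We prove it from two short deterministic lemmas and one application of the matrix Hoeffding inequality. We keep the original sample sizes and constants, remove one denseness hypothesis, and improve the decay rate from 0.6 to 0.42. One hypothesis must be corrected, because the theorem as first printed is false. We give a counterexample. Our corrected hypothesis is less restrictive than the one obtained from the authors' later definition.

## 1. Known results and what is new

The guarantee is Theorem 4.1 of [1]. A full account, with revised definitions, is given by Qiu, Vaswani, Lois and Hogben [2]. To our knowledge this is the only existing proof. It analyses the addition and deletion of directions separately. It uses a restricted-isometry recovery theorem, QR decompositions, and the theorems of Davis–Kahan, Weyl and Ostrowski. The deletion step alone has seven concentration estimates, conditioned on a nested family of events.

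Later papers [3, 4] replace the hypotheses on the algorithm's own estimates by models of support change. The simplest later analyses [6, 7] isolate the problem of PCA in data-dependent noise, following [5], and obtain much better sample sizes. They concern different algorithms and assume that the supports change often enough, so they do not imply the theorem considered here.

We borrow from [5–7] the idea of isolating the PCA step. There are three simplifications.

1. **One lemma handles both addition and deletion.** It works with the unnormalised projected basis and follows from a single matrix identity.
2. **Probability is used once, before the induction.** We concentrate the whole sample covariance of a run that knows the supports. No conditioning on earlier successes is needed.
3. **Sparse recovery is proved directly.** The measurement matrix is a projector, so Pythagoras replaces restricted-isometry theory.

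Beyond elementary linear algebra, we use only the following case of [8, Theorem 1.3].

**Matrix Hoeffding inequality.** If $Z_1,\dots,Z_w$ are independent, centred, symmetric $n\times n$ matrices with $\|Z_t\|\le b$, then for $\ell>0$,
$$\Pr\Big(\Big\|\frac1w\sum_t Z_t\Big\|>b\sqrt{8\ell/w}\Big)\le 2ne^{-\ell}.$$

The complete proof is in Sections 3 and 4. Section 5 gives the counterexample.

## 2. The theorem

We write $\|\cdot\|$ for the Euclidean or operator norm, $X'$ for the transpose, and $I_T$ for the columns of the identity indexed by $T$. A *basis matrix* $P$ has orthonormal columns, and $P^\perp:=I-PP'$. The average of $X_t$ over a block of times is $\langle X_t\rangle$. The denseness condition $\kappa_s(X)\le\kappa$ means that $\|I_T'X\|\le\kappa\|X\|$ whenever $|T|\le s$.

### Model

For $t>t_{\rm train}$ we observe $M_t=S_t+L_t\in\mathbb R^n$. The support $T_t$ of $S_t$ has at most $s$ elements, and the nonzero entries have modulus at least $S_{\min}$.

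The change times are $t_{\rm train}<t_1<\dots<t_J$, with $t_0=0$ and $t_{J+1}\le\infty$. For $t_j\le t<t_{j+1}$ we have $L_t=P_ja_t$, where $P_j$ is a basis matrix with $r_j\le r:=r_0+c$ columns. It arises from $P_{j-1}$ by deleting some columns and appending a matrix $P_{j,\rm new}$. The latter is orthogonal to $P_{j-1}$ and has at most $c$ columns, where $c\ge1$.

The $a_t$ are independent and centred, with $\|a_t\|_\infty\le\gamma_*$. Their covariances are diagonal with entries in $[\lambda^-,\lambda^+]$, where $\lambda^->0$. Put $f=\lambda^+/\lambda^-$, $a_{t,\rm new}=P_{j,\rm new}'L_t$ and $\Lambda_{t,\rm new}=\operatorname{Cov}(a_{t,\rm new})$.

As in the proof in [1], the supports and the initial $n\times r_0$ basis matrix $\hat P_0$ are treated as non-random. By conditioning, it suffices that they are independent of $(a_t)_{t\ge t_1}$. The nonzero values of $S_t$ may depend on anything.

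Starting at $t_j$, $j\ge1$, there are $K$ consecutive *addition blocks* of length $\alpha$, followed by $\vartheta_j\le\vartheta_{\max}$ *deletion blocks* of length $\tilde\alpha$.

The columns of $P_j$ are partitioned into clusters $G_{j,1},\dots,G_{j,\vartheta_j}$, each with at least $\tilde c\ge1$ columns. For $t_j+K\alpha\le t<t_{j+1}$, the variances along $G_{j,k}$ lie in $[\lambda_{j,k}^-,\lambda_{j,k}^+]\subseteq[\lambda^-,\lambda^+]$, where
$$\lambda_{j,k}^+\le\tilde g\lambda_{j,k}^-,\qquad \lambda_{j,k+1}^+\le\tilde h\lambda_{j,k}^-,\qquad 0\le\tilde h<1\le\tilde g.$$

### Algorithm

Start with $\hat P_{(t_{\rm train})}=\hat P_0$. At time $t$, put $\Phi=\hat P_{(t-1)}^\perp$ and let $\hat S_{t,\rm cs}$ minimise $\|x\|_1$ subject to $\|\Phi(M_t-x)\|\le\xi$. Then set
$$\hat T_t=\{i:|(\hat S_{t,\rm cs})_i|>\omega\},\qquad \hat S_t=I_{\hat T_t}(\Phi I_{\hat T_t})^\dagger\Phi M_t,\qquad \hat L_t=M_t-\hat S_t.$$

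Each block has one PCA step. Given a matrix $\hat U$, it returns the top $m$ orthonormal eigenvectors of
$$C=\langle\hat U^\perp\hat L_t\hat L_t'\hat U^\perp\rangle.$$

- In the $k$th addition block, $\hat U=\hat P_{j-1}$ and $m$ is the number of columns of $P_{j,\rm new}$. The output is $\hat P_{j,{\rm new},k}$. At the last time of the block, $\hat P_{(t)}$ becomes $[\hat P_{j-1}\ \hat P_{j,{\rm new},k}]$.
- In the $k$th deletion block, $\hat U=[\hat G_{j,1}\cdots\hat G_{j,k-1}]$ and $m$ is the number of columns of $G_{j,k}$. The output is $\hat G_{j,k}$. At the last time of the final deletion block, $\hat P_{(t)}$ becomes $\hat P_j=[\hat G_{j,1}\cdots\hat G_{j,\vartheta_j}]$.

At all other times $\hat P_{(t)}=\hat P_{(t-1)}$. With $\hat P_{j,{\rm new},0}$ empty, define
$$\Phi_{j,k}=[\hat P_{j-1}\ \hat P_{j,{\rm new},k}]^\perp,\qquad D_{j,k}=\Phi_{j,k}P_{j,\rm new}.$$
The errors are $e_t=\hat S_t-S_t=L_t-\hat L_t$ and $\mathrm{SE}_t=\|\hat P_{(t)}^\perp P_j\|$ for $t_j\le t<t_{j+1}$.

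### Hypotheses

These are imposed for all $1\le j\le J$.

**(H0) Initial accuracy.** $\|\hat P_0^\perp P_0\|\le r_0\zeta$, where
$$0<\zeta\le\min\Big(\frac{10^{-4}}{(r+c)^2},\ \frac{1.5\cdot10^{-4}}{(r+c)^2f},\ \frac1{(r+c)^3\gamma_*^2}\Big).$$

**(H1) Parameters.** Let $\rho\in(0,1]$ satisfy $\|\hat S_{t,\rm cs}-S_t\|_\infty\le\rho\|\hat S_{t,\rm cs}-S_t\|$ for all $t$. The value $\rho=1$ always works. Require
$$K=\Big\lceil\frac{\log(0.6c\zeta)}{\log0.6}\Big\rceil,\qquad \xi=\sqrt c\,\gamma_{\rm new}+1.06\sqrt\zeta,\qquad 7\rho\xi\le\omega\le S_{\min}-7\rho\xi,$$
$$\alpha\ge\log(6KJn^{11})\frac{8\cdot24^2\,\Gamma^4}{(\zeta\lambda^-)^2},\qquad \tilde\alpha\ge\log(6\vartheta_{\max}Jn^{11})\frac{8\cdot10^2\max(4.2^2,4b_7^2)}{(\zeta\lambda^-)^2}.$$
Here $b_7=(\sqrt r\gamma_*+1.1732\sqrt\zeta)^2$ and
$$\Gamma^4=\max\Big(\min(1.2^{4K}\gamma_{\rm new}^4,\gamma_*^4),\ \frac{16}{c^2},\ 4(0.186\gamma_{\rm new}^2+0.0034\gamma_{\rm new}+2.3)^2\Big).$$

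**(H2) Denseness.** For $0\le k\le K$,
$$\kappa_{2s}(P_{j-1})\le0.3,\quad \kappa_{2s}(P_{j,\rm new})\le0.15,\quad \kappa_{2s}(D_{j,k})\le0.15,\quad \kappa_s(\Phi_{j,K}P_j)\le\kappa_e.$$

**(H3) Slow change.** $t_{j+1}-t_j>K\alpha+\vartheta_{\max}\tilde\alpha$. In the $k$th addition block,
$$\|a_{t,\rm new}\|_\infty\le\gamma_k:=\min(1.2^{k-1}\gamma_{\rm new},\gamma_*).$$

**(H4) Conditioning.** In each addition block,
$$\big\langle\|\Lambda_{t,\rm new}\|\big\rangle\le\sqrt2\,\lambda_{\min}\big(\langle\Lambda_{t,\rm new}\rangle\big).$$

**(H5) Clustering.** The number $\varphi=1.17\kappa_e(r+c)\zeta(3\tilde g+\tilde h)+0.2\zeta$ satisfies
$$\varphi\le\tilde c\zeta(1-\tilde h-\varphi).$$

**Theorem.** *Under (H0)–(H5), with probability at least $1-2n^{-10}$, we have $\hat T_t=T_t$ at all times, and the following bounds hold.*

| Time | Bound on $\mathrm{SE}_t$ | Bound on $\lVert e_t\rVert$ |
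|---|---|---|
| $k$th addition block | $0.42^{k-1}+r\zeta+0.4c\zeta$ | $1.17\,[\,0.15\cdot0.72^{k-1}\sqrt c\gamma_{\rm new}+0.15\cdot0.4c\zeta\sqrt c\gamma_*+r\zeta\sqrt r\gamma_*]$ |
| Deletion blocks | $(r+c)\zeta$ | $1.17(r+c)\zeta\sqrt r\gamma_*$ |
| All other times | $r\zeta$ | $1.17r\zeta\sqrt r\gamma_*$ |

As in [1], some hypotheses refer to the random run itself. We construct an event of the stated probability on which they imply the conclusions.

Put $\theta=(r+c)\zeta$. Then (H0) gives
$$\theta\le0.01\sqrt\zeta\le10^{-4},\qquad 10\theta^2f\le0.002\zeta,\qquad \theta\sqrt r\gamma_*\le\sqrt\zeta.\tag{1}$$
The first row therefore implies
$$\mathrm{SE}_t\le0.42^{k-1}+0.01\sqrt\zeta,\qquad \|e_t\|\le0.18\cdot0.72^{k-1}\sqrt c\gamma_{\rm new}+1.17\sqrt\zeta.$$
The other rows imply these bounds without their first terms. Thus every conclusion of [1, Theorem 4.1] follows.

### Comparison with the printed hypotheses

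- We omit the assumption that $Q_{j,k}=P_{j,\rm new}^\perp\hat P_{j,{\rm new},k}$ satisfies $\kappa_{2s}(Q_{j,k})\le0.15$.
- The clustering condition in [1] is $f_{inc}<\tilde c\zeta f_{dec}$. The definitions there give $f_{inc}\ge\varphi$ and $f_{dec}\le1-\tilde h-f_{inc}$ by dropping nonnegative terms. So it implies (H5).
- We read the misprint $\max_j(t_{j+1}-t_j)$ in [1] as a minimum.
- The left side of (H4) is printed in [1] as $\|\langle\Lambda_{t,\rm new}\rangle\|$. **With that hypothesis the theorem is false**, as Section 5 shows.

The two forms of (H4) coincide whenever one new direction has the largest variance throughout the block. This includes $c=1$ and covariances that are constant on blocks. The authors later redefined the condition number as $\max_t\|\Lambda_{t,\rm new}\|/\min_t\lambda_{\min}(\Lambda_{t,\rm new})$; see Definition 3.2 in the version arXiv:1312.5641 of [2]. Bounding that quantity by $\sqrt2$ implies (H4).

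## 3. Two deterministic lemmas

Let $d(X)=\max_{|T|\le2s}\|I_T'X\|$. This is a norm, and
$$d(X)\le\|X\|,\qquad d(XY)\le d(X)\|Y\|,\qquad d([X\ Y])^2\le d(X)^2+d(Y)^2.$$

For basis matrices $U,\hat U$ of the same size, $\|\hat U^\perp U\|=\|U^\perp\hat U\|$, since both squares equal $1-\sigma_{\min}(\hat U'U)^2$. If this norm is at most $\theta$, then writing $\hat U=UU'\hat U+U^\perp\hat U$ gives
$$d(\hat U)\le d(U)+\theta,\qquad \|\hat U'X\|\le\theta\ \text{ for every basis matrix }X\perp U.\tag{2}$$

For $\Phi=\hat P_{(t-1)}^\perp$, define
$$N_t=I_{T_t}(\Phi I_{T_t})^\dagger\Phi.$$

**Lemma 1 (one frame).** *Let $\rho,\omega$ be as in (H1). Suppose that $\hat P=\hat P_{(t-1)}$ is a basis matrix with $d(\hat P)^2\le0.145$, and that $\|\Phi L_t\|\le\xi$. Then $\hat T_t=T_t$ and $e_t=N_tL_t$. Moreover, $\|N_tX\|\le1.17\|I_{T_t}'\Phi X\|$ for every $X$.*

*Proof.* Put $T=T_t$ and $v=\hat S_{t,\rm cs}-S_t$. Since $S_t$ is feasible, $\|\Phi v\|\le2\xi$ and $\|v_{T^c}\|_1\le\|v_T\|_1$. Hence $\|v\|_1\le2\sqrt s\|v\|$.

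As in [9], split $v$ into pieces $v^0,v^1,\dots$ of $2s$ entries each, in decreasing order of modulus; the last may be shorter. Then $\|v^{i+1}\|\le\|v^i\|_1/\sqrt{2s}$, so
$$\|\hat P'v\|\le d(\hat P)\sum_i\|v^i\|\le d(\hat P)(1+\sqrt2)\|v\|.$$
Since $0.145(1+\sqrt2)^2<0.85$, Pythagoras gives
$$4\xi^2\ge\|v\|^2-\|\hat P'v\|^2\ge0.15\|v\|^2.$$
Thus $\|v\|_\infty\le\rho\|v\|<7\rho\xi$, and thresholding at $\omega$ returns $T$.

Finally, $I_T'\Phi I_T\succeq0.855I$. Hence $N_t=I_T(I_T'\Phi I_T)^{-1}I_T'\Phi$ and $\hat S_t=N_tM_t=S_t+N_tL_t$. The norm bound follows from $1/0.855<1.17$. ∎

In the next lemma, $U$ contains the directions already estimated, $G$ is the target, and $V$ contains the directions to be estimated later.

**Lemma 2 (one PCA step).** *Let $[U\ G\ V]$ be a basis matrix, where $G$ has $m\ge1$ columns and $U,V$ may be empty. Let $\hat U$ be a basis matrix of the same size as $U$, and put $\Psi=\hat U^\perp$. For $t$ in a block, let*
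$$\Sigma_t=U\Lambda_t^UU'+G\Lambda_t^GG'+V\Lambda_t^VV'\succeq0,\qquad F_t=\Psi(I-N_t).$$
*Suppose that, for some $\lambda\ge\lambda^-$,*
$$\|\Psi U\|\le\theta,\qquad \|N_tU\|\le2\theta,\qquad \|N_t[G\ V]\|\le q,$$
$$\|\Lambda_t^U\|\le\lambda^+,\qquad \langle\Lambda_t^G\rangle\succeq\lambda I,\qquad \langle\|\Lambda_t^G\|\rangle\le g\lambda,\qquad \|\Lambda_t^V\|\le h\lambda.$$
*Let $C=\Psi C\Psi\succeq0$ satisfy $\|C-\langle F_t\Sigma_tF_t'\rangle\|\le\varepsilon\lambda^-$, and put*
$$\Delta=(q+q^2)g+(2q+q^2)h+\varepsilon+0.002\zeta.$$
*If $2\Delta<1-h$, then the matrix $\hat G$ of the top $m$ eigenvectors of $C$ is orthogonal to $\hat U$, and*
$$\|[\hat U\ \hat G]^\perp G\|\le\frac{\Delta}{1-h-\Delta}.$$

*Proof.* Divide $C$ and all covariances by $\lambda$. Put
$$D=\Psi G,\qquad A=\langle\Lambda_t^G\rangle,\qquad Y=\langle\Psi N_tG\Lambda_t^G\rangle,\qquad R=\Psi V\langle\Lambda_t^V\rangle V'\Psi.$$
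Then $A\succeq I$, $\|Y\|\le qg$ and $0\preceq R\preceq hI$. By (2), $D'D\succeq(1-\theta^2)I$ and $\|RD\|\le\|V'\hat U\hat U'G\|\le\theta^2$.

Expanding $\langle F_t\Sigma_tF_t'\rangle$ gives
$$C=DAD'-YD'-DY'+R+H,\tag{3}$$
where
$$\|H\|\le\delta:=\varepsilon+9\theta^2f+q^2g+(2q+q^2)h.$$
The four terms bound, in order, the sampling error, the whole $U$ part (as $\|F_tU\|\le3\theta$), the rest of the $G$ part, and the rest of the $V$ part. By (1), $qg+\delta+\theta^2\le\Delta$.

For a unit vector $u$ in the $m$-dimensional range of $D$, (3) gives
$$u'Cu\ge1-\theta^2-2qg-\delta\ge1-2\Delta>0.$$
So the top $m$ eigenvalues are positive. Their eigenvectors lie in the range of $\Psi$, which gives $\hat G\perp\hat U$.

For a unit vector $u\perp D$, the first three terms of (3) contribute nothing, so $u'Cu\le h+\delta$. With $\Pi=\hat G^\perp$, the min–max principle gives $\|\Pi C\|=\lambda_{m+1}(C)\le h+\delta$.

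We must bound $z=\|\Pi D\|$. Multiply (3) by $\Pi$ on the left and $D$ on the right. Since $\Pi$ commutes with $C$,
$$(\Pi D)A(D'D)=(\Pi C)(\Pi D)+\Pi YD'D+(\Pi D)Y'D-\Pi RD-\Pi HD.$$
Taking norms gives
$$(1-\theta^2)z\le(h+\delta)z+qg+qgz+\theta^2+\delta.$$
Therefore $(1-h)z\le(1+z)\Delta$. ∎

The commutation argument goes back to Davis and Kahan [10]. Applying it directly to (3) is what preserves the constants. Both cross terms drop out of the bound on $\lambda_{m+1}(C)$, and one of them is multiplied by the unknown error $z$.

## 4. Proof of the theorem

### Step 1: the good event

Define the *oracle run* by replacing the sparse-recovery step with $\hat L_t=(I-N_t)L_t$, where $N_t$ is formed from that run's own subspace estimate. This run does not involve the values of the $S_t$.

Fix a block of length $w\in\{\alpha,\tilde\alpha\}$. Its PCA matrix is
$$C=\langle F_tL_tL_t'F_t'\rangle,\qquad F_t=\hat U^\perp(I-N_t).$$
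All these $F_t$ are determined by the coefficients before the block. Let $b$ be the maximum of $\|F_tP_ja\|^2$ over all $t$ in the block and all $a$ obeying the sup-norm bounds assumed for $a_t$. This number is also determined before the block.

Put $\Sigma_t=\operatorname{Cov}(L_t)$. Given the past, the matrices $F_t(L_tL_t'-\Sigma_t)F_t'$ are independent and centred. Each is a difference of two matrices between $0$ and $bI$, so it has norm at most $b$. By matrix Hoeffding,
$$\|C-\langle F_t\Sigma_tF_t'\rangle\|\le b\sqrt{8\ell/w}\tag{4}$$
fails with probability at most $2ne^{-\ell}$.

Take $\ell=\log(6KJn^{11})$ for addition blocks and $\ell=\log(6\vartheta_{\max}Jn^{11})$ for deletion blocks. Then (4) holds in all blocks with probability at least $1-\frac23n^{-10}$.

Fix such an outcome. The rest of the proof is deterministic. We verify the hypotheses of Lemma 1 at each time in turn. This proves exact support recovery. It also shows that the actual run agrees with the oracle run, so (4) is available at the end of each block.

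We show by induction on $j$ that
$$\hat P_j\text{ is a basis matrix of the same size as }P_j,\qquad \|\hat P_j^\perp P_j\|\le r\zeta.\tag{5}$$
For $j=0$ this follows from (H0).

### Step 2: times outside the blocks

Suppose (5) holds, $t<t_{j+1}$, and the current estimate is $\hat P_j$. By (H2), $d(P_j)^2\le0.3^2+0.15^2$. So (2) gives $d(\hat P_j)\le0.34$. Also
$$\|\Phi L_t\|\le r\zeta\sqrt r\gamma_*\le\xi.$$
Lemma 1 gives the last row of the table.

### Step 3: addition

Assume (5) for $j-1$. Drop the index $j$ from $P_{j,\rm new}$, $\hat P_{j,{\rm new},k}$, $\Phi_{j,k}$ and $D_{j,k}$. We claim that for $0\le k\le K$, the matrix $[\hat P_{j-1}\ \hat P_{{\rm new},k}]$ is a basis matrix and
$$z_k:=\|D_k\|\le0.42^k+0.4c\zeta,\qquad d([\hat P_{j-1}\ \hat P_{{\rm new},k}])^2\le0.145.\tag{6}$$
Since $\|\Phi_kP_j\|\le r\zeta+z_k$, this gives the subspace bound in the first row.

For $k=0$, the claim follows from $d(\hat P_{j-1})\le0.3001$. Assume it for $k-1$, and put $z=z_{k-1}\le1$.

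*Recovery.* In the $k$th block, $L_t=P_{\rm new}a_{t,\rm new}+P_{j-1}u_t$ with $\|u_t\|\le\sqrt r\gamma_*$. By (6) and (H3),
$$z\|a_{t,\rm new}\|\le0.72^{k-1}\sqrt c\gamma_{\rm new}+0.4c\zeta\sqrt c\gamma_*.$$
Hence, by (1) and $c\le r$,
$$\|\Phi_{k-1}L_t\|\le z\|a_{t,\rm new}\|+r\zeta\sqrt r\gamma_*\le\sqrt c\gamma_{\rm new}+\sqrt\zeta\le\xi.$$
Lemma 1 applies. Together with (H2), it gives
$$\|N_tP_{\rm new}\|\le q:=1.17\cdot0.15\,z,\qquad \|N_tP_{j-1}\|\le1.17r\zeta.$$
This proves the bound on $e_t$ in the first row. If $P_{\rm new}$ is empty, (6) is immediate, so assume it is not.

*Contraction.* The same two operator bounds, with $\Gamma\ge\max(\gamma_k,1)$ and $\sqrt\zeta\le0.01$, give
$$\sqrt b\le1.1755\sqrt c\,\gamma_k+2.17\sqrt\zeta\le1.2\sqrt c\,\Gamma.$$
By (H1), the right side of (4) is at most $1.44c\zeta\lambda^-/24=0.06c\zeta\lambda^-$.

Apply Lemma 2 with $U=P_{j-1}$, $G=P_{\rm new}$ and $V$ empty. The deleted columns of $U$ have variance zero. By (H4) we may take $\lambda=\lambda_{\min}(\langle\Lambda_{t,\rm new}\rangle)$, $g=\sqrt2$ and $h=0$. Then
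$$\Delta\le\sqrt2(q+q^2)+0.062c\zeta\le0.292z+0.062c\zeta\le0.293.$$
Consequently
$$z_k\le\Delta/0.707\le0.414z+0.09c\zeta.$$
This proves the first bound in (6), and also $z_k\le0.415$. Lemma 2 supplies the required orthogonality.

*Denseness.* The square matrix $W=\hat P_{{\rm new},k}'P_{\rm new}$ satisfies
$$\hat P_{{\rm new},k}W=D_0-D_k,\qquad W'W=D_0'D_0-D_k'D_k\succeq(1-\theta^2-z_k^2)I.$$
By (H2), $d(D_0-D_k)\le0.15(1+z_k)$. Multiplying by $W^{-1}$ gives
$$d([\hat P_{j-1}\ \hat P_{{\rm new},k}])^2\le0.3001^2+\frac{0.15^2\cdot1.415^2}{1-10^{-8}-0.415^2}<0.145.$$
This completes the proof of (6).

### Step 4: deletion

By (6) and the choice of $K$, we have $z_K\le c\zeta$, so $\|\Phi_KP_j\|\le\theta$. Throughout the deletion blocks, $\|\Phi_KL_t\|\le\theta\sqrt r\gamma_*\le\xi$. Lemma 1 gives the bound on $e_t$ in the second row, and
$$\|N_tP_j\|\le q:=1.17\min(\kappa_e,1)\theta.$$
Thus $\sqrt b\le(1+q)\sqrt r\gamma_*\le\sqrt{b_7}$. By (H1), the right side of (4) is at most $0.05\zeta\lambda^-$.

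Drop $j$ from the clusters. We show by induction on $k\le\vartheta_j$ that $[\hat G_1\cdots\hat G_k]$ is a basis matrix and
$$\big\|[\hat G_1\cdots\hat G_k]^\perp[G_1\cdots G_k]\big\|\le k\tilde c\zeta\le r\zeta.\tag{7}$$
The case $k=0$ is empty. Given the case $k-1$, apply Lemma 2 with
$$U=[G_1\cdots G_{k-1}],\qquad G=G_k,\qquad V=[G_{k+1}\cdots G_{\vartheta_j}],$$
and with $\lambda=\lambda_{j,k}^-$, $g=\tilde g$, $h=\tilde h$. Since $q\le\frac12$ and $\tilde h\le\tilde g$,
$$\Delta\le q(3\tilde g+\tilde h)+0.052\zeta\le\varphi.$$
By (H5) and $\tilde c\zeta<1$, we have $2\varphi<1-\tilde h$. The lemma therefore gives orthogonality and
$$\|[\hat G_1\cdots\hat G_k]^\perp G_k\|\le\frac{\varphi}{1-\tilde h-\varphi}\le\tilde c\zeta.$$
Enlarging the estimated subspace cannot increase the error on $U$, so (7) follows from the triangle inequality.

At $k=\vartheta_j$, (7) is (5) for $j$. Together with $\|\Phi_KP_j\|\le\theta$, it also gives the subspace bound in the second row. The theorem is proved. ∎

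## 5. Why (H4) must be corrected

The norm of the averaged covariance does not control $\langle N_t\Sigma_tN_t'\rangle$, because the support can move in step with the direction of largest variance.

**Proposition.** *There is an instance with non-random supports that surely satisfies every hypothesis printed in [1, Theorem 4.1], but has $\mathrm{SE}_t\ge0.7$ at the start of the second addition block. The bound claimed there is at most $0.6+0.01\sqrt\zeta$.*

*Proof.* **The subspaces.** Let $m=10^7$, $c=m^2$, $\Omega=\{1,\dots,m\}^c$ and $s=|\Omega|/m$. Identify $\mathbb R^\Omega$ isometrically with $L^2(\Omega)$ under the uniform probability measure. For $1\le i\le c$, put
$$p_i(x)=(-1)^{x_i},\qquad A_i=\{x:x_i=1\},\qquad v_i=p_i\mathbf 1_{A_i^c}.$$
Take $J=1$ and $P_{\rm new}=[p_1\cdots p_c]$, with no deleted directions. Let $P_0=\hat P_0$ be any basis matrix with $d(P_0)\le0.3$, supported on additional coordinates.

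Each of the families $(p_i)$ and $(v_i)$ consists of independent, nonconstant variables with kurtosis at most 3. Expanding the fourth moment shows that every $y$ in either span satisfies
$$\|y\|_{L^4}\le|\mathbb Ey|+3^{1/4}\|y-\mathbb Ey\|_{L^2}\le2\|y\|_{L^2}.$$
By Hölder's inequality, basis matrices for both spans have $d\le2(2/m)^{1/4}<0.05$.

The vector $y=\sum_i v_i$ has mean $m$ and variance at most $m^2$. Since the $p_i$ are centred, its distance from their span is at least $m\ge\|y\|/\sqrt2$.

**The data.** Let $i(t)\in\{1,\dots,c\}$ be congruent to $t$ modulo $c$. All entries of the $a_t$ have independent uniform signs. In addition blocks, the new entries other than entry $i(t)$ have modulus $\eta\in(0,1/c)$. All remaining entries have modulus 1.

Take $\gamma_{\rm new}=\gamma_*=1$. Once $\eta$ is fixed below, choose $\zeta$, $K$, $\xi$, the block lengths and the horizon as required, with $\alpha$ a multiple of $c$. In every addition block, $\langle\Lambda_{t,\rm new}\rangle$ is then a multiple of the identity. So the printed form of (H4) holds.

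In the first addition block, let $S_t$ have support $A_{i(t)}$ and nonzero coordinates $14\xi$. Otherwise let $S_t=0$. Put $\omega=7\xi$.

**The first block.** Lemma 1 applies with $\rho=1$, and $N_t=I_{T_t}I_{T_t}'$. So $\hat P_0^\perp\hat L_t$ is within $\eta\sqrt c$ of $\pm v_{i(t)}$. As $\eta\to0$, the PCA matrix tends to the rank-$c$ matrix $c^{-1}\sum_i v_iv_i'$, uniformly in the signs and in $\alpha$. Its top $c$-dimensional eigenspace therefore tends to the span of the $v_i$.

Fix $\eta$ so small that, for every outcome,
$$d(\hat P_{{\rm new},1})\le0.05,\qquad \|D_{1,1}\|=\|Q_{1,1}\|\ge0.7.$$
Both $d(D_{1,1})$ and $d(Q_{1,1})$ are at most
$$d(P_{\rm new})+d(\hat P_{{\rm new},1})\le0.1<0.15\cdot0.7.$$
So both denseness hypotheses hold for $k=1$. They also hold for $k=0$, where $D_{1,0}=P_{\rm new}$ and $Q_{1,0}$ is empty.

**The remaining hypotheses.** In later addition blocks, zero is feasible in the $\ell_1$ problem, so $\hat L_t=L_t$. The vectors $a_{t,\rm new}$ in each block span $\mathbb R^c$, by diagonal dominance. Hence $D_{1,k}=Q_{1,k}=0$ for $2\le k\le K$, and $\Phi_{1,K}P_1=0$. Their denseness inequalities hold trivially, with $\kappa_e=0$.

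Use a single cluster, with $\tilde g=1$ and $\tilde h=0$. The definitions in [1] and (H0) give
$$f_{inc}=0.2\zeta+\big(r^2+2\cdot1.1735^2(r+c)^2\big)\zeta^2f\le0.201\zeta,\qquad f_{dec}\ge0.99.$$
So the printed clustering condition holds as well.

At the first time of the second addition block, $\mathrm{SE}_t=\|D_{1,1}\|\ge0.7$. ∎
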